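\documentclass[leqno,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Prym}{\mathrm{Prym}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dlog}{d\log}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Nin}{\mathcal{N}_{\mathrm{in}}}
\newcommand{\Nsd}{\mathcal{N}_{\mathrm{sd}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}

\title{Inscribed polygons as an integrable system on Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On polygons inscribed in a conic, the monodromy invariants of the pentagram map satisfy $E_k=O_k$. A.\,Izosimov announced that, for twisted polygons with an odd number of vertices, the level sets of these invariants are Prym varieties, and asked whether they are the tori of an integrable system. We prove the Prym description for both parities and also for closed polygons, and we construct a Poisson bracket which makes it an algebraic completely integrable system. We then show that canonically self-dual polygons are fibered into translates of the same Prym varieties. Nevertheless, the two fibrations are not birationally equivalent, either for twisted polygons or for closed polygons with at least nine vertices. Finally, we show that twisted inscribed $n$-gons admit a rational translation along the Prym varieties, other than a relabeling of vertices, exactly when $n$ is even.
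\end{abstract}

\section{Introduction and main results}

The pentagram map $T$, defined by R.\,Schwartz \cite{S92}, sends a polygon $(v_i)$ in $\P^2$ to the polygon with vertices $(v_{i-1}v_{i+1})\cap(v_iv_{i+2})$. It acts on the space $\mathcal P_n$ of projective classes of \textit{twisted $n$-gons}. These are sequences with $v_{i+n}=M(v_i)$ for some projective transformation $M$, the \textit{monodromy}; a polygon is \textit{closed} if $M$ is the identity. Schwartz \cite{S08} found first integrals $E_k,O_k$ of $T$, called the \textit{monodromy invariants}. Here $k=1,\dots,q,n$ and $q:=\lfloor n/2\rfloor$. Liouville integrability was established by V.\,Ovsienko, R.\,Schwartz, and S.\,Tabachnikov \cite{OST,OST2}. F.\,Soloviev \cite{Sol} linearized the map on the Jacobian of a spectral curve, and M.\,Weinreich \cite{W} extended this to other fields and clarified the case of even $n$.

Schwartz and Tabachnikov \cite{ST11} proved that $E_k=O_k$ for polygons inscribed in a nondegenerate conic. A.\,Izosimov \cite{Iz} derived these identities from an involution of the spectral curve. He also stated that, for odd $n$, twisted inscribed $n$-gons with fixed generic invariants form a dense open subset of a translate of the corresponding Prym variety \cite[Theorem 1.3]{Iz}. The proof was deferred, and we are not aware that it has appeared. Section 6 of \cite{Iz} asks, among other things, the following three questions.
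\begin{itemize}
\item Is there a Poisson structure for which these Prym varieties are the tori of an integrable system? The bracket of \cite{OST} does not restrict to inscribed polygons.
\item Are the varieties of inscribed and canonically self-dual polygons isomorphic, as their descriptions by parallel tori suggest?
\item Is there a map which commutes with the pentagram map and preserves inscribed polygons, in analogy with the odd flows of the Boussinesq hierarchy?
\end{itemize}
In this paper, we extend the Prym description to even $n$ and to closed polygons, with a complete proof, and we answer the first question affirmatively. We also answer the other two questions for maps compatible with the tori.

We work over $\C$ and treat two cases in parallel:
\[
\text{twisted $n$-gons, } n\ge5,\ \ \eta:=0;\qquad\qquad \text{closed $n$-gons, } n\ge 6,\ \ \eta:=1.
\]
Let $\mathcal I_n$ be the variety of classes of $n$-gons inscribed in a nondegenerate conic preserved by the monodromy. It is parametrized by polygons in $\P^1$, so it is irreducible of dimension $n-3\eta$. In the closed case it is birational to the moduli space $M_{0,n}$. The spectral curve of an inscribed polygon is
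\begin{equation}\label{curve}
f(z,w):=w^3-h(z^{-1})w^2+z^{-n}h(z)w-z^{-n}=0,\qquad h(z)=\sum_{k=0}^qh_kz^k:=\frac1{E_n}\Bigl(1+\sum_{k=1}^qE_kz^k\Bigr).
\end{equation}
Let $X$ be its smooth projective model, with genus $g$ and canonical bundle $K$. The involution $\sigma(z,w):=(z^{-1},w^{-1})$ defines a double covering $\pi\colon X\to Y$. Denote by $H$ the degree $3$ divisor $z=1$, and by $F$ the fixed point $(-1,(-1)^n)$ of $\sigma$. Finally, let $S\colon(v_i)\mapsto(v_{i+1})$ be the shift of labels, and let $\hat T:=S^{-1}T^2$ be the squared pentagram map with its symmetric labeling.

\begin{theorem}\label{thm1}
Let $X$ be the spectral curve of a generic inscribed $n$-gon, twisted or closed.
\begin{enumerate}
\item The set
\[
\Nin(X):=\{L\in\Pic^g(X)\mid L\otimes\sigma^*L\simeq K(H-F)\}
\]
is a translate of $\Prym(X|Y)$, of dimension $p:=\lfloor (n-1)/2\rfloor-\eta$. The variety of inscribed $n$-gons with spectral curve $X$ is birational to $\Nin(X)$ if $n$ is odd, and to two copies of $\Nin(X)$ if $n$ is even.
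\item This identification extends to an embedding of a dense open subset of $\Pic^g(X)$ into the space of polygons. Under this embedding, $\hat T$ (for odd $n$) or $\hat T^2$ (for even $n$) is a translation along $\pi^*\mathrm{Jac}(Y)$.
\end{enumerate}
\end{theorem}

Our main result is that this fibration is Lagrangian. Below, $(z_1,w_1),\dots,(z_g,w_g)$ is the unique effective divisor in the class of a generic $L\in\Nin(X)$.

\begin{theorem}\label{thm2}
The variety $\mathcal I_n$ carries a rational $S$-invariant Poisson bracket of rank $2p$ for which the monodromy invariants commute. Their Hamiltonian vector fields are translation invariant on the tori $\Nin(X)$ and span the tangent spaces to these tori. Generic symplectic leaves are the components of the level sets of the following functions:
\[
\begin{array}{l|cc}
 & n\text{ odd} & n\text{ even}\\ \hline
\text{twisted} & h(1) & h(1),\ \ E_q^2/E_n\\
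\text{closed} & \text{none} & E_q^2/E_n
\end{array}
\]
On each such leaf, the symplectic form is
\begin{equation}\label{omega}
\omega=\sum_{j=1}^g\left(\dlog\frac{(z_j-1)^2}{z_j}\wedge\dlog w_j-\frac1n\,\dlog E_n\wedge\dlog\bigl(z_j^nw_j^3\bigr)\right).
\end{equation}
\end{theorem}

\begin{remark}
In particular, for odd $n\ge7$ we obtain a rational symplectic form on $M_{0,n}$ for which the pentagram invariants define a Lagrangian fibration by Prym varieties of dimension $(n-3)/2$. The first term of \eqref{omega} alone has poles coming from the points of $X$ at infinity, and the second term removes them.
\end{remark}

For $n=2q+1$, a polygon is \textit{canonically self-dual} if some projective map $\P^2\to(\P^2)^*$ takes each vertex $v_i$ to the opposite side $(v_{i+q}v_{i+q+1})$. Let $\mathcal S_n$ be the variety of classes of such polygons. It has the same dimension as $\mathcal I_n$. Both varieties are rational, so the second question above is of interest for maps which respect the tori.

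\begin{theorem}\label{thm3}
Let $n$ be odd.
\begin{enumerate}
\item Canonically self-dual $n$-gons with a fixed generic spectral curve $X$ form a variety birational to a translate $\Nsd(X)$ of $\Prym(X|Y)$.
\item Suppose that the polygons are twisted, or that they are closed and $n\ge9$. Then the family of tori $\Nsd(X)$ has a rational section, while the family $\Nin(X)$ has none. Consequently, no birational map between $\mathcal S_n$ and $\mathcal I_n$ takes level sets of the monodromy invariants to level sets.
\end{enumerate}
\end{theorem}

\begin{remark}
The bound $n\ge9$ is sharp: the pentagram map takes closed inscribed heptagons to self-dual ones \cite{ST10}. The same paper gives a bijection for $n=9$, built from longer diagonals. By Theorem \ref{thm3}, it cannot respect the tori.
\end{remark}

We call a rational self-map of $\mathcal I_n$ a \textit{Prym translation} if it preserves each generic torus $\Nin(X)$ and acts on it by a translation. Such maps are the discrete counterparts of the flows of Theorem \ref{thm2}.

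\begin{theorem}\label{thm4}
\begin{enumerate}
\item Under the assumptions of part 2 of Theorem \ref{thm3}, every Prym translation is a power of $S$.
\item For twisted $n$-gons with even $n\ge6$, there is a birational map $\rho$ of $\mathcal P_n$ which commutes with $T^2$ and restricts to a Prym translation of $\mathcal I_n$. This restriction is Poisson and has infinite order.
\end{enumerate}
\end{theorem}

Several of our tools are adapted from earlier work. The passage from line bundles to difference equations goes back to \cite{vMM} and was carried out for the pentagram map in \cite{Sol,W}. Deriving a quadratic identity from the residue theorem on a curve with an involution is the idea of A.\,Veselov and S.\,Novikov \cite{VN}; see \cite{G} for a recent Prym description in the dimer setting. Symplectic forms given by sums over a divisor are due to I.\,Krichever and D.\,Phong \cite{KP}, and an anti-invariant $2$-form is the usual source of Lagrangian Prym fibrations, see e.g.\ \cite{ASF}.

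The paper is organized as follows. Section \ref{sec2} describes the spectral curves, and Section \ref{sec3} constructs polygons from line bundles. In Section \ref{sec4}, we identify inscribed and self-dual polygons among them. Theorem \ref{thm2} is proved in Section \ref{sec5}. In Section \ref{sec6}, we compute the Picard group of the generic spectral curve and deduce the nonexistence statements. Section \ref{sec7} lists open questions. The map $\rho$ is constructed, and given explicitly on inscribed polygons, in the appendix.

\section{The spectral curve}\label{sec2}

In this section, we recall the definition of the spectral curve and describe generic curves of the form \eqref{curve}.

We assume that no three among four consecutive vertices are collinear. Lift the monodromy to $M\in\mathrm{SL}_3$, and the vertices to vectors $V_i$ with $V_{i+n}=MV_i$. Then $a_iV_i+b_iV_{i+1}+c_iV_{i+2}+d_iV_{i+3}=0$ with nonzero $n$-periodic coefficients. The class of the polygon is determined by its \textit{corner invariants}, which by \cite[Lemma 4.5]{OST} are
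\[
x_{i+2}=\frac{c_ia_{i+1}}{b_ib_{i+1}},\qquad y_{i+2}=\frac{d_ib_{i+1}}{c_ic_{i+1}}.
\]
Hence the rescaling $(x_i,y_i)\mapsto(zx_i,z^{-1}y_i)$ leads to the equation
\begin{equation}\label{lax}
a_i\psi_i+b_i\psi_{i+1}+z(c_i\psi_{i+2}+d_i\psi_{i+3})=0.
\end{equation}
By \cite[Section 3]{Iz}, the characteristic polynomial of its monodromy is
\begin{equation}\label{general}
w^3-E(z^{-1})w^2+z^{-n}O(z)w-z^{-n},
\end{equation}
where $E(z)=E_n^{-2/3}O_n^{-1/3}(1+\sum_{k=1}^q E_kz^k)$, and $O(z)$ is obtained by exchanging the letters $E$ and $O$. The three lifts of the monodromy give curves related by $w\mapsto\zeta w$, where $\zeta^3=1$. All the identities $E_k=O_k$ hold if and only if $E(z)=O(z)$ for one of the lifts. That lift is then unique, and \eqref{general} becomes \eqref{curve}.

Let $\A$ be the affine space of polynomials $h$ of degree at most $q$, subject in the closed case to the conditions $h(1)=3$, $h'(1)=n$. Put $m:=q-2\eta\ge1$. Then $\A$ has dimension $m+1$ and is parallel to the span of the polynomials $(1-z)^{2\eta}z^k$, $0\le k\le m$. Adding the $k$th of these to $h$ changes $f$ by
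\begin{equation}\label{fk}
f_k:=(1-z)^{2\eta}\bigl(z^{k-n}w-z^{-k-2\eta}w^2\bigr).
\end{equation}

\begin{lemma}\label{lem:curve}
For generic $h\in\A$, the following statements hold.
\begin{enumerate}
\item The curve \eqref{curve} is irreducible. It is smooth in $(\C^*)^2$, except for an ordinary triple point at $(1,1)$ in the closed case. Its genus is $g=2\lfloor(n-1)/2\rfloor-3\eta$.
\item The divisor $H$ consists of three distinct points, and $\partial_wf(F)\ne0$. The fixed points of $\sigma$ are $F$ and the $1+2\eta$ points over $(1,1)$. Thus $g=2g_Y+\eta$, where $g_Y$ is the genus of $Y$, and $g-g_Y=p$.
\item The points of $X$ over $z=0$ are a point $A$, where $w=1/h_0$, and poles $P_0,P_1$ of $w$. If $n$ is odd, then $P_0=P_1=:P$ is a ramification point of $z$, at which $z^nw^2=-h_0$. If $n$ is even, then $z^qw$ takes at $P_0,P_1$ the two roots $\xi_0,\xi_1$ of $\xi^2-h_q\xi+h_0$.
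\end{enumerate}
\end{lemma}

\begin{proof}
Part 3 follows from the leading terms of $f$ as $z\to0$. The behavior as $z\to\infty$ is obtained by applying $\sigma$, since $f(z^{-1},w^{-1})=-z^nw^{-3}f(z,w)$. Note that $h_0$ and $h_q$ are independent coordinates on $\A$. The polynomial $f$ is a monic cubic in $w$ whose constant term is a monomial, so it is reducible only if it has a root $w=cz^{-k}$. Comparing the behavior of such a root at $0$ and $\infty$, we get
\begin{equation}\label{red}
h_0^2=1,\qquad\text{or}\qquad n\text{ is even and }\xi_i\xi_j=1\text{ for some }i,j.
\end{equation}
Thus the generic curve is irreducible.

Put $\varepsilon:=(-1)^n$. The common zeros of $f_0$ and $f_1$ in $(\C^*)^2$ are $(1,1)$, $(-1,\varepsilon)$ and, in the closed case, the line $z=1$, on which $f=(w-1)^3$. By Bertini's theorem, the generic curve is smooth away from these two points. Further,
\[
f(1,w)=(w-1)\bigl(w^2+(1-h(1))w+1\bigr),\qquad f(-1,w)=(w-\varepsilon)\bigl(w^2+(\varepsilon-h(-1))w+1\bigr).
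\]
Apart from $f(1,w)$ in the closed case, these cubics generically have distinct roots, exactly one of which is $\pm1$.

It remains to examine the point $(1,1)$ in the closed case. In the coordinates $z=e^s$, $w=e^t$, the function $z^{n/2}w^{-3/2}f$ is odd. Its linear part vanishes because $h(1)=3$ and $h'(1)=n$. Its cubic part is monic in $t$, and adding $f_k$ to $f$ changes it by $s^2((2k+2-n)s-t)$. Taking $k=0,1$, we see that the coefficients of $s^2t$ and $s^3$ vary independently. So the cubic part generically has three distinct factors, and $z-1$ is a local coordinate on each branch. Since $\sigma$ acts by $(s,t)\mapsto(-s,-t)$, it preserves each branch.

The Newton polygon of $f$ has vertices $(0,3),(0,2),(-n,0),(-n,1)$ and contains $2\lfloor(n-1)/2\rfloor$ interior lattice points. Its edge polynomials have simple roots. So the genus equals the number of interior points \cite{Kh}, diminished by $3$ in the presence of the triple point. The Riemann--Hurwitz formula gives $g=2g_Y+\eta$.
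\end{proof}

Set $\bar A:=\sigma(A)$ and $Q_j:=\sigma(P_j)$, and write $Q:=\sigma(P)$ for odd $n$. We call $A,\bar A,P_j,Q_j$ the \textit{points at infinity}, and we read the indices of $P_j,Q_j$ modulo $2$. Then
\begin{equation}\label{divs}
\dv z=A+P_0+P_1-\bar A-Q_0-Q_1,\qquad \dv w=\sum_{i=0}^{n-1}(Q_i-P_i).
\end{equation}
For odd $n$, let $\mathcal B$ be a Zariski open subset of $\A$ on which Lemma \ref{lem:curve} holds. For even $n$, let $\mathcal B$ be the double cover of such a subset given by ordering $\xi_0,\xi_1$. It is irreducible, since $\xi_0,\xi_1$ can replace $h_0,h_q$ as coordinates. We shrink $\mathcal B$ whenever convenient.

Since $\pi$ is ramified, $\pi^*$ is injective on line bundles, and the kernel of the norm map $\Nm\colon\mathrm{Jac}(X)\to\mathrm{Jac}(Y)$ is connected \cite{Mu}. This kernel is $\Prym(X|Y)$. As $\pi^*\Nm L=L\otimes\sigma^*L$, every nonempty fiber of the map $L\mapsto L\otimes\sigma^*L$ is a single translate of $\Prym(X|Y)$.

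\begin{lemma}\label{lem:theta}
A generic line bundle in any translate of $\Prym(X|Y)$ in $\Pic^{g-1}(X)$ has no nonzero sections.
\end{lemma}

\begin{proof}
All bundles in the translate have the same norm $N$, of degree $g-1>2g_Y-2$. Hence $\dim|N|=g-1-g_Y=p-1$. Each divisor in $|N|$ has finitely many effective lifts to $X$. So the effective classes form a subset of dimension at most $p-1$.
\end{proof}

\section{Polygons via line bundles}\label{sec3}

In this section, we associate a polygon with a line bundle on $X$. The involution plays no role here, so we allow the pair $Q_0,Q_1$ to be ordered independently of $P_0,P_1$. Define divisors $D_i$ of degree zero by
\[
D_0:=0,\qquad D_{i+1}:=D_i+P_i-Q_i.
\]

\begin{definition}
A bundle $L\in\Pic^g(X)$ is \textit{regular} if $H^0(L(D_i-C))=0$ for all $i\in\Z$ and all points $C$ at infinity.
\end{definition}

Since $D_{i+n}=D_i-\dv w$, there are only finitely many conditions. By Lemma \ref{lem:theta}, they hold on a dense open subset of every translate of the Prym variety.

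Let $L$ be regular. By the Riemann--Roch theorem, $H^0(L(D_i))$ is spanned by a single section $\psi_i$. Viewed as a meromorphic section of $L$, it has divisor $\Gamma_i-D_i$, where $\Gamma_i$ is effective and contains no points at infinity. We normalize these sections so that $\psi_{i+n}=w\psi_i$, and set
\[
V_i:=\psi_i|_H\in L|_H\simeq\C^3.
\]

\begin{lemma}\label{lem:polygon}
The vectors $V_i$ define a twisted $n$-gon $\Phi(L)$ with spectral curve \eqref{curve}. This polygon is closed if $\eta=1$. Its projective class determines $h$, the orderings of the points $P_j$ and $Q_j$, and the bundle $L$.
\end{lemma}

\begin{proof}
The sections $\psi_i,\psi_{i+1},\psi_{i+2}$ lie in $H^0(L(D_i+P_0+P_1))$. They are linearly independent, as one sees by comparing their orders first at $P_{i+1}$ and then at $P_i$. For $z_0\in\C^*$, the divisor $z=z_0$ is equivalent to $A+P_0+P_1$. A linear combination vanishing on this divisor therefore gives a section of $L(D_i-A)$, and must be zero. Thus
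\begin{equation}\label{basis}
\psi_i,\psi_{i+1},\psi_{i+2}\ \text{ restrict to a basis of }\ L|_{z=z_0}\ \text{ for every }z_0\in\C^*.
\end{equation}

The space $H^0(L(D_i+P_i))$ has basis $\psi_i,\psi_{i+1}$. Its subspace $H^0(L(D_i+P_i-A))$ is spanned by a section $\chi_i=a_i\psi_i+b_i\psi_{i+1}$. Here $a_ib_i\neq0$, because neither $\psi_i$ nor $\psi_{i+1}$ vanishes at $A$. By \eqref{divs}, $\chi_i/z$ is a section of $L(D_{i+2}+P_{i+2}-\bar A)$. So $\chi_i/z=-c_i\psi_{i+2}-d_i\psi_{i+3}$, and $c_id_i\ne0$ for the same reason. This is equation \eqref{lax}, and its coefficients can be chosen $n$-periodic.

By \eqref{basis}, the vectors $V_i$ define a polygon satisfying our genericity assumption. Also by \eqref{basis}, the monodromy of \eqref{lax} at $z=z_0$ is multiplication by $w$ on $L|_{z=z_0}$. Its characteristic polynomial is $f(z_0,w)$. In the closed case $w=1$ on $H$, so $V_{i+n}=V_i$.

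Conversely, the class of the polygon determines $h$. It also determines \eqref{lax}, up to rescaling the equations and multiplying the $\psi_i$ by constants. At a generic point of $X$, the solution of \eqref{lax} with $\psi_{i+n}=w\psi_i$ is unique up to a factor. So the functions $\psi_1/\psi_0$ and $\psi_2/\psi_0$ are determined up to constants. The only pole and zero of $\psi_1/\psi_0$ at infinity are $P_0$ and $Q_0$, which recovers the orderings. By \eqref{basis}, $\Gamma_0$ is the smallest effective divisor bounding the poles of both functions away from infinity. This recovers $L\simeq\mathcal O(\Gamma_0)$.
\end{proof}

The spaces of sections used above have constant dimension, so $\Phi$ depends algebraically on the curve and on $L$. Let $U:=S^2T^{-1}$. The $i$th vertex of $U(v)$ is $(v_iv_{i+1})\cap(v_{i+2}v_{i+3})$.

\begin{lemma}\label{lem:maps}
Whenever the bundles involved are regular, the maps $S$ and $U$ act on the data $(P_0,P_1;Q_0,Q_1;L)$ by sending it to
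\[
\bigl(P_1,P_0;\,Q_1,Q_0;\,L(P_0-Q_0)\bigr)\qquad\text{and}\qquad\bigl(P_1,P_0;\,Q_0,Q_1;\,L(P_0-A)\bigr),
\]
respectively.
\end{lemma}

\begin{proof}
The shifted polygon is given by the sections $\psi_{i+1}$ of $L(D_{i+1})$. The two expressions for $\chi_i$ show that $\chi_i|_H$ represents the $i$th vertex of $U(v)$, and $\chi_i$ is a section of $L(D_i+P_i-A)$. In both cases, these are the bundles $L'(D_i')$ associated with the indicated data.
\end{proof}

\section{Inscribed and self-dual polygons}\label{sec4}

In this section, we prove Theorem \ref{thm1} and the first part of Theorem \ref{thm3}. We take $Q_j=\sigma(P_j)$, so that $\sigma(D_i)=-D_i$.

Suppose that we are given an isomorphism $\varphi\colon L\otimes\sigma^*L\to K(H-J)$, where $J$ is a divisor disjoint from $H$. Define a bilinear form on $L|_H$ by
\[
\langle u,u'\rangle:=\sum_{C\in H}\operatorname{Res}_C\varphi(u\otimes\sigma^*u').
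\]
It is nondegenerate, since $\sigma$ permutes the three points of $H$ and $\varphi$ is an isomorphism there. It is preserved by the monodromy, since $w\cdot\sigma^*w=1$. Moreover, $\varphi(\psi_i\otimes\sigma^*\psi_j)$ is a section of $K(H-J+D_i-D_j)$. So the residue theorem gives
\begin{equation}\label{res}
\langle V_i,V_j\rangle=0\qquad\text{whenever}\qquad J\ge D_i-D_j.
\end{equation}

\begin{lemma}\label{lem:in}
If $L\in\Nin(X)$ is regular, then $\Phi(L)$ is inscribed in a nondegenerate conic preserved by the monodromy.
\end{lemma}

\begin{proof}
Take $J=F$. By \eqref{res}, $\langle V_i,V_i\rangle=0$ for all $i$, so it suffices to show that the form is symmetric. Since $\sigma$ preserves $H$ and $F$, the rule $u\otimes\sigma^*u'\mapsto\sigma^*\varphi(u'\otimes\sigma^*u)$ is another isomorphism between the same line bundles. It is therefore a constant multiple of $\varphi$, and the constant is $\pm1$. Hence the form is symmetric or skew. A skew form in dimension three is degenerate, so the form is symmetric.
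\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $R$ be the ramification divisor of $\pi$, so that $K=(\pi^*K_Y)(R)$. The divisor $R+H-F$ is $\sigma$-invariant and has even multiplicity at each fixed point. Hence $K(H-F)$ is the pullback of a bundle of degree $g$ on $Y$. The norm map is surjective, so $\Nin(X)$ is nonempty and is a translate of the Prym variety.

These translates form an irreducible family $\Nin\to\mathcal B$ of total dimension
\[
(m+1)+p=n-3\eta=\dim\mathcal I_n.
\]
By Lemmas \ref{lem:polygon} and \ref{lem:in}, $\Phi$ is an injective morphism from a dense open subset of $\Nin$ to $\mathcal I_n$. Since $\mathcal I_n$ is irreducible, $\Phi$ is birational. This proves part 1; the two copies for even $n$ come from the two orderings of $\xi_0,\xi_1$.

For part 2, the embedding is $\Phi$. We have $\hat T^{-1}=S^{-3}U^2$. By Lemma \ref{lem:maps} and \eqref{divs}, for odd $n$ this map is the translation by
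\[
2(P-A)-3(P-Q)\sim P+Q-A-\bar A.
\]
For even $n$, the map $\hat T^{-2}$ preserves the orderings and is the translation by
\[
2(P_0+P_1)-4A-3(P_0+P_1-Q_0-Q_1)\sim P_0+Q_0+P_1+Q_1-2(A+\bar A).
\]
Both divisors on the right are pulled back from $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}, part 1]
Let $n=2q+1$. Set
\[
J:=(q+1)Q-qP,\qquad \Nsd(X):=\{L\in\Pic^g(X)\mid L\otimes\sigma^*L\simeq K(H-J)\}.
\]
We first exhibit a point of this set. The differential $w\,dz/(z\,\partial_wf)$ has no zeros or poles at smooth points of the curve in $(\C^*)^2$. It has order $n-1$ at $A$ and $P$, and order $-1$ at $\bar A$ and $Q$. In the closed case, it has order $-2$ at the points of $H$. Therefore
\begin{equation}\label{canonical}
K\sim 2q(A+P)-\bar A-Q-2\eta H.
\end{equation}
Using this representative of $K$, we find that the divisor
\begin{equation}\label{section}
\Delta:=q(A+P)-\eta H
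\end{equation}
satisfies $K+H-J-\Delta-\sigma(\Delta)=q\dv z+\dv(z-1)$. So $\mathcal O(\Delta)\in\Nsd(X)$, and $\Nsd(X)$ is a translate of the Prym variety.

Now let $L\in\Nsd(X)$ be regular. We have $D_i-D_j=(j-i)(Q-P)$, so \eqref{res} applies to $j=i+q$ and $j=i+q+1$. Thus $V\mapsto\langle V,\cdot\,\rangle$ takes $v_i$ to the line $(v_{i+q}v_{i+q+1})$, and $\Phi(L)\in\mathcal S_n$.

The variety $\mathcal S_n$ is irreducible of dimension $n-3\eta$. For closed polygons, this follows from the explicit parametrization by Fuchs and Tabachnikov \cite{FT}. For twisted polygons, the side $(v_iv_{i+1})$, regarded as a vertex of the dual polygon, has corner invariants $(y_i,x_{i+1})$, as one checks by passing to the adjoint difference equation. So $\mathcal S_n$ is given by the equations $y_i=x_{i+q+1}$. The dimension count in the previous proof now shows that $\Phi$ is a birational map from the family $\Nsd\to\mathcal B$ to $\mathcal S_n$.
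\end{proof}

\begin{remark}
For closed heptagons, $Y$ is elliptic, so $K\sim H+F$. Together with \eqref{divs} and \eqref{canonical}, this gives $F-J\sim A+\bar A-P-Q$. Hence the translation by $A-P$ takes $\Nin(X)$ to $\Nsd(X)$. By Lemma \ref{lem:maps}, this translation is the pentagram map up to relabeling. We thus recover the heptagon theorem of \cite{ST10}.
\end{remark}

\section{The Poisson structure}\label{sec5}

In this section, we prove Theorem \ref{thm2}. Let $\Lambda\subset\mathcal B$ be a component of a generic level set of the functions listed in that theorem. These functions are independent, so $\dim\Lambda=p$ in all four cases. For even $n$ we have $E_q^2/E_n=h_q^2/h_0=2+\xi_0/\xi_1+\xi_1/\xi_0$, so $\xi_0/\xi_1$ is constant on $\Lambda$.

Let $\mathcal X\to\Lambda$ be the family of curves $X$. Consider on $\mathcal X$ the closed meromorphic $2$-form
\[
\Omega:=\dlog\frac{(z-1)^2}{z}\wedge\dlog w+\frac1n\,\dlog h_0\wedge\dlog(z^nw^3).
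\]
It satisfies $\sigma^*\Omega=-\Omega$. Since $h_0=1/E_n$, the form \eqref{omega} is the sum of its values at the points of $\Gamma_0$.

\begin{lemma}\label{lem:hol}
The form $\Omega$ is holomorphic on $\mathcal X$. Its pullbacks by the sections $P_j,Q_j\colon\Lambda\to\mathcal X$ vanish.
\end{lemma}

\begin{proof}
Poles can occur only along $H$ and at infinity. We use the following observation. If $\tau$ is a local coordinate along the fibers and $\phi$ is holomorphic, then the forms $d(\tau\phi)$ and $\dlog\tau\wedge d(\tau\phi)=d\tau\wedge d\phi$ are holomorphic and pull back to zero on $\tau=0$.

Near a point of $H$, take $\tau=z-1$. Then $w=c(1+O(\tau))$, where $c$ is a root of $f(1,w)$. Since $h(1)$ is constant on $\Lambda$, so is $c$. Hence $\dlog w=d(\tau\phi)$, and $\Omega$ is holomorphic.

Near a point over $z=0$, write $z=\tau^k$ and $w=c\tau^{-l}(1+O(\tau))$, where $c$ is a function on $\Lambda$. By Lemma \ref{lem:curve}, at $A$ we have $l=0$ and $\dlog c=-\dlog h_0$. At $P_j$ we have $l=nk/2$ and $\dlog c=\frac12\dlog h_0$. For even $n$, the last equality uses $h_0=\xi_0\xi_1$ and the constancy of $\xi_0/\xi_1$. Replacing $(z-1)^2/z$ and $w$ by their leading terms turns $\Omega$ into
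\[
\Bigl(k\,\dlog c+\bigl(k-\tfrac{3l}{n}\bigr)\dlog h_0\Bigr)\wedge\dlog\tau,
\]
which is zero in both cases. By the observation above, the remaining terms are holomorphic and pull back to zero on $\tau=0$. The points over $z=\infty$ are handled by applying $\sigma$.
\end{proof}

A tangent vector to $\Lambda$ is a variation $e(z)$ of the polynomial $h(z)$. Lift it locally to a vector field along the fiber $X$, contract with $\Omega$, and restrict the result to $X$. This does not depend on the lift, because a $2$-form restricts to zero on a curve. We obtain a holomorphic differential $\theta_e$ with $\sigma^*\theta_e=-\theta_e$. The space $H^0(K)^-$ of such differentials has dimension $p$.

\begin{lemma}\label{lem:iso}
At a generic point of $\mathcal B$, the map $e\mapsto\theta_e$ is an isomorphism from the tangent space of $\Lambda$ to $H^0(K)^-$.
\end{lemma}

\begin{proof}
The dimensions agree, so it suffices to prove injectivity. The variation of $f$ is $\delta f=z^{-n}e(z)w-e(z^{-1})w^2$. Using the lift which keeps $z$ fixed, we get
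\[
\theta_e=\left(\frac{z+1}{z-1}\,\delta f+\frac{e(0)}{nh_0}\bigl(nw\,\partial_wf-3z\,\partial_zf\bigr)\right)\frac{dz}{zw\,\partial_wf}.
\]
On the curve $f=0$, we have
\[
nw\,\partial_wf-3z\,\partial_zf=\sum_{k=0}^q(n-3k)h_k\bigl(z^{-k}w^2+z^{k-n}w\bigr).
\]
At $F$, this equals $2(nh(-1)+3h'(-1))$. The latter function is nonconstant on $\A$: adding $(1-z)^{2\eta}$ to $h$ changes it by $2n$ in the twisted case and by $8(n-3)$ in the closed case. So it is generically nonzero.

Suppose that $\theta_e=0$. The term containing $\delta f$ vanishes at $F$, so evaluation at $F$ gives $e(0)=0$. Then $\delta f$ vanishes on $X$. Since $f$ is irreducible and $\delta f$ has degree less than three in $w$, we conclude that $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
First, the divisor $\Gamma_0$ of a generic $L\in\Nin(X)$ has distinct points. Indeed, the map $L\mapsto\pi_*\Gamma_0$ to the linear system $|\Nm L|$ has finite fibers. This system has degree $g\ge2g_Y$, so it has dimension $p$ and no base points. Hence the map is dominant, and its generic value is a reduced divisor.

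Near such an $L$, the relative Picard variety over $\Lambda$ is identified with the $g$-fold fiber product of $\mathcal X$ by means of the points of $\Gamma_0$. The form $\omega$ is the sum of the pullbacks of $\Omega$ from the factors. It is rational and closed. We restrict it to the $2p$-dimensional subvariety $\Nin|_\Lambda$.

Let $u$ be a tangent vector to $\Nin|_\Lambda$ projecting to $e$. Let $\nu$ be a tangent vector to the fiber $\Nin(X)$, with components $\nu_1,\dots,\nu_g$ at the points of $\Gamma_0$. Then
\begin{equation}\label{pairing}
\omega(u,\nu)=\sum_{j=1}^g\theta_e(\nu_j).
\end{equation}
By the formula for the differential of the Abel map, the right-hand side is the natural pairing of $\theta_e\in H^0(K)$ with $\nu\in T_L\Pic^g(X)=H^0(K)^*$. Under this pairing, the tangent space of the Prym variety is dual to $H^0(K)^-$. Taking $e=0$ in \eqref{pairing} shows that the fibers are isotropic. By Lemma \ref{lem:iso}, $\omega$ pairs the tangent space of the fiber perfectly with that of $\Lambda$. So $\omega$ is symplectic, and the fibers are Lagrangian.

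Inverting $\omega$ on each leaf $\Nin|_\Lambda$ gives a rational bivector on $\Nin$, and hence on $\mathcal I_n$. It satisfies the Jacobi identity because $\omega$ is closed. By \eqref{pairing}, the Hamiltonian field of a function $G$ on $\mathcal B$ is the vertical field whose pairing with $\theta_e$ is $\pm dG(e)$ for all $e$. This condition does not involve $L$, so the field is translation invariant. Such fields span the tangent spaces to the fibers, and functions on $\mathcal B$ commute.

It remains to prove $S$-invariance. The shift replaces $\Gamma_0$ by $\Gamma_1$, and
\[
\dv(\psi_1/\psi_0)=\Gamma_1+Q_0-\Gamma_0-P_0.
\]
Let $W$ be a small neighborhood of a generic point of a leaf. The function $\psi_1/\psi_0$ defines a finite map from the family of curves over $W$ to $W\times\P^1$. The trace of $\Omega$ under this map is a holomorphic $2$-form on $W\times\P^1$, so it is pulled back from $W$ (this is Mumford's argument \cite{Mu0}). Comparing its restrictions to $W\times\{0\}$ and $W\times\{\infty\}$ gives $\sum_{\Gamma_1}\Omega+Q_0^*\Omega=\sum_{\Gamma_0}\Omega+P_0^*\Omega$. By Lemma \ref{lem:hol},
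\begin{equation}\label{shift}
\sum\nolimits_{\Gamma_1}\Omega=\sum\nolimits_{\Gamma_0}\Omega.
\end{equation}
Since $\Omega$ does not depend on the ordering of $P_0,P_1$, the shift preserves the bracket.
\end{proof}

\section{Rational sections for odd $n$}\label{sec6}

In this section, $n$ is odd and $m\ge2$. The latter condition means that $n\ge5$ for twisted polygons and $n\ge9$ for closed ones. Let $\kk:=\C(\A)$, and let $X_\kk$ be the generic spectral curve, regarded as a curve over $\kk$. It has the rational point $A$, so every rational section of the relative Picard variety comes from a divisor defined over $\kk$. In the twisted case, we denote the point $(1,1)$ by $F'$.

\begin{lemma}\label{lem:irr}
The polynomials $h$ for which $f$ is reducible form a subset of codimension at least two in $\A$.
\end{lemma}

\begin{proof}
A reducible $f$ has a root $w=cz^{-k}$, that is,
\[
c^3z^{-3k}-c^2z^{-2k}h(z^{-1})+cz^{-n-k}h(z)-z^{-n}=0.
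\]
If $k<0$, the first term has higher degree than all the others. If $k>q$, the same is true of the last term. So $0\le k\le q$.

If $c\ne\pm1$, then applying $\sigma$ gives a second root $c^{-1}z^{-k}$, and $f$ is determined by $c$ and $k$. Such curves form a set of dimension at most one, whereas $\dim\A=m+1\ge3$.

Now fix $c=\pm1$ and $k$. Two solutions $h$ differ by $(1-z)^{2\eta}u(z)$, where $\deg u\le m$ and $u(z)=cz^{n-k-2\eta}u(z^{-1})$. Since $n-k-2\eta\ge m+1$, the polynomial $u$ is determined by its coefficients of degree at least $(m+1)/2$. There are $\lceil m/2\rceil$ of these. So the codimension is at least $\lfloor m/2\rfloor+1\ge2$.
\end{proof}

\begin{lemma}\label{lem:pic}
The group $\Pic(X_\kk)$ is the direct sum of a cyclic group of order $n$, generated by $P-Q$, and the free abelian group with basis $A,Q,F$ and, in the twisted case, $F'$.
\end{lemma}

\begin{proof}
Let $Z$ be the complement in $(\C^*)^2$ of the points $(1,1)$, $(-1,-1)$ and, in the closed case, of the line $z=1$. Let $\mathcal U\subset\A\times Z$ be the hypersurface $f=0$. The functions \eqref{fk} have no common zeros in $Z$, so $\mathcal U\to Z$ is a Zariski locally trivial bundle of affine spaces. Hence $\mathcal U$ is smooth and $\Pic(\mathcal U)=\Pic(Z)=0$. Moreover, the units on $\mathcal U$ are the units on $Z$. Up to constants, these are the monomials in $z$, $w$ and, in the closed case, $z-1$.

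The generic fiber of $\mathcal U\to\A$ is obtained from $X_\kk$ by removing $A,\bar A,P,Q,F$, together with $F'$ in the twisted case or $H$ in the closed case. Note that in the closed case $H$ is a single closed point of $X_\kk$. Indeed, the cubic defining the tangent cone at $(1,1)$ is irreducible over $\kk$, because its last coefficient is independent of the others. Since $\Pic(\mathcal U)=0$, the generic fiber has trivial Picard group, so the removed points generate $\Pic(X_\kk)$.

To find the relations, let $\phi$ be a function on $X_\kk$ whose divisor is supported at the removed points. Regard it as a function on $\mathcal U$. No component of its divisor dominates $\A$. All fibers of $\mathcal U\to\A$ are curves, so each such component dominates a hypersurface in $\A$. By Lemma \ref{lem:irr}, the equation of that hypersurface cuts out a reduced irreducible divisor on $\mathcal U$. Thus, after division by an element of $\kk$, the function $\phi$ becomes a unit on $\mathcal U$. Therefore all relations follow from
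\[
\bar A\sim A+2(P-Q),\qquad n(P-Q)\sim0,
\]
and, in the closed case, $H\sim\bar A+2Q$. Eliminating $\bar A$ and $H$ proves the lemma.
\end{proof}

Note that $\sigma$ acts trivially on $\Pic(X_\kk)$ modulo torsion, since $\sigma(A)-A$ and $\sigma(Q)-Q$ are equivalent to multiples of $P-Q$.

\begin{proof}[Proof of Theorem \ref{thm3}, part 2]
The divisor \eqref{section} is defined over $\kk$, so it gives a rational section of $\Nsd$.

Let $\kappa\colon\Pic(X_\kk)\to\Z$ be the coefficient of $F$ in the basis of Lemma \ref{lem:pic}. Then $\kappa(L\otimes\sigma^*L)=2\kappa(L)$ for every $L$. On the other hand, $\kappa(H)=0$ since $H\sim A+2P$, and $\kappa(K)=0$ by \eqref{canonical}. So $\kappa(K(H-F))=-1$, which is odd. Hence $\Nin$ has no rational section.

A birational map between $\mathcal S_n$ and $\mathcal I_n$ taking level sets to level sets would induce an automorphism of $\kk$. It would also induce a compatible birational equivalence between the generic fibers of $\Nsd$ and $\Nin$. By the Lang--Nishimura theorem \cite[Section 3.6]{Po}, the existence of a rational point is a birational invariant of smooth projective varieties over any field. This is a contradiction.
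\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}, part 1]
A Prym translation is given by a class $D\in\Pic(X_\kk)$ with $D+\sigma(D)\sim0$. Since $\sigma$ is trivial modulo torsion, $D$ is a torsion class. By Lemma \ref{lem:pic}, it is a multiple of $P-Q$. By Lemma \ref{lem:maps}, the translation is a power of $S$.
\end{proof}

\section{Discussion and open questions}\label{sec7}

\paragraph*{The bracket in cross-ratios.}
Formula \eqref{omega} is written in spectral coordinates. What is the bracket in terms of the cross-ratios of consecutive vertices on the conic? It would also be interesting to compare our Hamiltonian flows with the M\"obius invariant lattices classified by V.\,Adler \cite{Ad}.

\paragraph*{Multivalued symmetries.}
For any point $C\in X$, the translation by $C-\sigma(C)$ preserves $\Nin(X)$. So for odd $n$ there are many discrete flows on inscribed polygons, but by Theorem \ref{thm4} the nontrivial ones are multivalued. The simplest of them, for twisted polygons, takes $C$ to be one of the two points of $H$ not fixed by $\sigma$. Is there a ruler construction of this correspondence, given a fixed point of the monodromy on the conic?

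\paragraph*{Convex polygons.}
Our results concern generic complex polygons. Is the form \eqref{omega} regular and nondegenerate at every convex inscribed polygon with an odd number of vertices?

\section{Appendix: A symmetry of polygons with an even number of vertices}

The aim of this appendix is to prove the second part of Theorem \ref{thm4}. Let $n=2q\ge6$, and consider twisted polygons. The map below is built from an exchange of points at infinity. In cluster integrable systems, such exchanges are known as geometric $R$-matrix transformations \cite{ILP,GR}. The point here is that a suitable one preserves inscribed polygons.

\begin{proof}[Proof of Theorem \ref{thm4}, part 2]
Lemmas \ref{lem:polygon} and \ref{lem:maps} apply to every irreducible curve \eqref{general} which is smooth in $(\C^*)^2$ and has six points at infinity. The only change is that the polygon determines the data up to $w\mapsto\zeta w$, where $\zeta^3=1$. These curves depend on $n+2$ parameters and have genus $n-2$. So the regular data, modulo this free action, form a smooth variety of dimension $2n$, which $\Phi$ maps injectively to the space of corner invariants. Hence $\Phi$ is an open embedding; this is the parametrization of \cite{Sol,W}. Its image contains the generic inscribed polygon.

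Define
\[
\rho\colon(P_0,P_1;Q_0,Q_1;L)\mapsto(P_0,P_1;Q_0,Q_1;L(P_0-Q_0)).
\]
This is a birational map of $\mathcal P_n$. By Lemma \ref{lem:maps}, $T^{-2}=S^{-4}U^2$ is also a translation preserving the orderings, so it commutes with $\rho$. If $Q_0=\sigma(P_0)$, then $P_0-Q_0$ lies in the Prym variety. Thus $\rho$ restricts to a Prym translation of $\mathcal I_n$, which is Poisson by \eqref{shift}.

To see that the order is infinite, fix generic $\xi_0,\xi_1$ and let $h_1,\dots,h_{q-1}$ vary. By \eqref{red}, all curves in this affine family are irreducible. The functions $f_1,f_2$ in \eqref{fk} vanish simultaneously only at $(\pm1,1)$. So the proof of Lemma \ref{lem:pic} applies to this family. It shows that a function on the generic curve with zeros and poles only at infinity is a constant multiple of a monomial in $z,w$. By \eqref{divs}, no nonzero multiple of $P_0-Q_0$ is the divisor of a monomial.
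\end{proof}

We conclude with an elementary description of $\rho$. By Lemma \ref{lem:maps}, $\rho=r\circ S$, where the involution $r$ reverses both orderings and keeps $L$.

\begin{lemma}
Let $(t_i)$ be a generic twisted $n$-gon on a conic, identified with $\P^1$. Then its image $(t_i')$ under $r$ is the only other polygon on this conic which has the same monodromy and satisfies
\begin{equation}\label{recut}
t_i'=t_i,\qquad\frac{(t'_{i-1}-t_{i+2})(t'_{i+1}-t_{i-2})}{(t'_{i-1}-t_i)(t'_{i+1}-t_i)}=\frac{(t_{i-1}-t_{i+2})(t_{i+1}-t_{i-2})}{(t_{i-1}-t_i)(t_{i+1}-t_i)}\qquad\text{for all even }i.
\end{equation}
\end{lemma}

\begin{proof}
The two polygons lie in the same plane $\P(L|_H)$, on the same conic, and have the same monodromy. Their even vertices coincide, because $D_i$ does not depend on the orderings for even $i$. The sections $\psi_1,\psi_1'$ are linearly independent in $H^0(L(P_0+P_1))$, which restricts isomorphically to $L|_H$. So $t_1'\ne t_1$.

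For even $i$, the sections $\chi_{i-2},\chi_{i-1}$ of either polygon span the two-dimensional space $H^0(L(D_{i-2}+P_0+P_1-A))$. Hence the line through the points
\[
(v_{i-2}v_{i-1})\cap(v_iv_{i+1})\qquad\text{and}\qquad(v_{i-1}v_i)\cap(v_{i+1}v_{i+2})
\]
is the same for both polygons. Take the conic to be $y=x^2$, with $t_i=\infty$. Then this line is
\[
y=(t_{i-2}+t_{i+2})x-t_{i-2}t_{i+2}+(t_{i-1}-t_{i+2})(t_{i+1}-t_{i-2}).
\]
Its invariance is equivalent to \eqref{recut}, which is a M\"obius invariant condition.

Finally, \eqref{recut} expresses $t_{i+1}'$ as a M\"obius function of $t_{i-1}'$. Composing these functions over a period, and then applying the inverse monodromy, gives a M\"obius transformation whose fixed points correspond to the solutions. At $t'=t$, the derivative of the $i$th function is
\[
-\frac{(t_{i+2}-t_i)(t_{i+1}-t_{i-2})(t_{i+1}-t_i)}{(t_{i-1}-t_{i+2})(t_{i-1}-t_i)(t_{i-2}-t_i)}.
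\]
So the multiplier of the composition at $t_1$ tends to zero as $t_1\to t_{-2}$, the other parameters being generic. The composition is therefore generically not the identity, and its only fixed points are $t_1$ and $t_1'$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ad} V.\,E. Adler, Integrable M\"obius invariant evolutionary lattices of second order, arXiv:1605.00018.

\bibitem{ASF} E. Arbarello, G. Sacc\`a, A. Ferretti, Relative Prym varieties associated to the double cover of an Enriques surface, \textit{J. Differential Geom.} 100 (2015).

\bibitem{FT} D. Fuchs, S. Tabachnikov, Self-dual polygons and self-dual curves, \textit{Funct. Anal. Other Math.} 2 (2009); arXiv:0707.1048.

\bibitem{G} T. George, Spectral transform for the Ising model, arXiv:2402.07413.

\bibitem{GR} T. George, S. Ramassamy, Discrete dynamics in cluster integrable systems from geometric $R$-matrix transformations, arXiv:2208.10306.

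\bibitem{ILP} R. Inoue, T. Lam, P. Pylyavskyy, Toric networks, geometric $R$-matrices and generalized discrete Toda lattices, arXiv:1504.03448.

\bibitem{Iz} A. Izosimov, Pentagrams, inscribed polygons, and Prym varieties, \textit{Electron. Res. Announc. Math. Sci.} 23 (2016); arXiv:1607.03558.

\bibitem{Kh} A.\,G. Khovanskii, Newton polyhedra and the genus of complete intersections, \textit{Funct. Anal. Appl.} 12 (1978).

\bibitem{KP} I. Krichever, D.\,H. Phong, On the integrable geometry of soliton equations and $N=2$ supersymmetric gauge theories, \textit{J. Differential Geom.} 45 (1997).

\bibitem{vMM} P. van Moerbeke, D. Mumford, The spectrum of difference operators and algebraic curves, \textit{Acta Math.} 143 (1979).

\bibitem{Mu0} D. Mumford, Rational equivalence of $0$-cycles on surfaces, \textit{J. Math. Kyoto Univ.} 9 (1969).

\bibitem{Mu} D. Mumford, Prym varieties I, in \textit{Contributions to Analysis}, Academic Press, 1974.

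\bibitem{OST} V. Ovsienko, R. Schwartz, S. Tabachnikov, The pentagram map: a discrete integrable system, \textit{Comm. Math. Phys.} 299 (2010).

\bibitem{OST2} V. Ovsienko, R. Schwartz, S. Tabachnikov, Liouville--Arnold integrability of the pentagram map on closed polygons, \textit{Duke Math. J.} 162 (2013).

\bibitem{Po} B. Poonen, \textit{Rational Points on Varieties}, Amer. Math. Soc., 2017.

\bibitem{S92} R. Schwartz, The pentagram map, \textit{Experiment. Math.} 1 (1992).

\bibitem{S08} R. Schwartz, Discrete monodromy, pentagrams, and the method of condensation, \textit{J. Fixed Point Theory Appl.} 3 (2008).

\bibitem{ST10} R. Schwartz, S. Tabachnikov, Elementary surprises in projective geometry, \textit{Math. Intelligencer} 32 (2010); arXiv:0910.1952.

\bibitem{ST11} R. Schwartz, S. Tabachnikov, The pentagram integrals on inscribed polygons, \textit{Electron. J. Combin.} 18 (2011); arXiv:1004.4311.

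\bibitem{Sol} F. Soloviev, Integrability of the pentagram map, \textit{Duke Math. J.} 162 (2013); arXiv:1106.3950.

\bibitem{VN} A.\,P. Veselov, S.\,P. Novikov, Finite-zone, two-dimensional, potential Schr\"odinger operators. Explicit formulas and evolution equations, \textit{Soviet Math. Dokl.} 30 (1984).

\bibitem{W} M. Weinreich, The algebraic dynamics of the pentagram map, arXiv:2104.06211.

\end{thebibliography}

\end{document}
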